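\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kol}{\mathrm{Kol}}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{A distribution-free strong approximation for the L\'evy measure of a L\'evy process observed at any frequency}
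\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary L\'evy process observed at $n$ times with an arbitrary step $\Delta$, we construct an estimator of the distribution function of the L\'evy measure and couple its stochastic error with a Gaussian process at the Koml\'os--Major--Tusn\'ady rate $\log n/\sqrt{n\Delta}$. The bound is non-asymptotic and needs neither moments nor smoothness. It involves the process only through its activity at the chosen spatial resolution, and it rests on a scale-free Lipschitz estimate for the inverse of the L\'evy--Khintchine map. We deduce a single Donsker theorem for low and high frequencies. Its sampling condition cannot be improved by any estimator if the process has a Brownian or a stable-like component.
\end{abstract}

\textit{Keywords and Phrases:} Donsker theorem; L\'evy measure; nonlinear inverse problem; strong approximation; Wiener--Hopf factorization

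\smallskip
\textit{AMS Subject Classification:} 60F17, 60G51 (primary); 60E07, 62G05, 62G20 (secondary)

\section{Introduction}

Inference on the jumps of a continuous-time process has become a standard task in finance and insurance, and L\'evy processes are the basic model for it. One observes $n$ increments over intervals of length $\Delta$, and the horizon $T=n\Delta$ has to be large if the L\'evy measure $\nu$ is to be learned. The theory has grown in two branches. At low frequency $\Delta$ is fixed, and one faces a nonlinear deconvolution problem \citep{NeuRei09}. At high frequency $\Delta\to0$, and large increments serve as proxies for jumps. Risk bounds covering both regimes exist for smooth functionals of $\nu$ \citep{KapRei10} and for compound Poisson densities \citep{DuvKap19}.

Confidence bands and goodness-of-fit tests call for more, namely an analogue of Donsker's theorem for the L\'evy distribution function
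\[
N(t)=\nu((-\infty,t]),\quad t<0,\qquad\qquad N(t)=\nu((t,\infty)),\quad t>0 .
\]
At low frequency, \cite{BucGru03} treated compound Poisson processes with positive jumps in an exponentially weighted norm. \cite{Coc18} allowed two-sided jumps, given a logarithmic moment, atoms on a lattice and a regular absolutely continuous remainder. \cite{NicRei12} reached certain processes of infinite activity under $2+\eps$ moments and a Fourier decay condition on $x\nu$. At high frequency, \cite{Nic16} assumed $4+\eps$ moments and $n\Delta^{1+s}\to0$, where $s$ is the smoothness of $N$. \cite{HofVet15} used truncated increments to admit a general It\=o semimartingale as continuous part, provided that $n\Delta^{1+\tau}\to0$ for some $\tau<1/16$. Gaussian approximations for density estimators at high frequency are due to \cite{Fig11} and \cite{KatKur20}.

Each of these results is tied to one regime and to a list of conditions on $\nu$. The classical theory is very different. The empirical process of \emph{any} distribution is within $\log n/\sqrt n$ of a Brownian bridge, with universal constants \citep{KMT75}. Our main result, Theorem \ref{thm:KMT}, is a statement of this kind for L\'evy measures. It holds for every L\'evy process and every $\Delta$, and $T$ takes the place of the sample size. The price for discrete observation is that $N$ is seen at a spatial resolution $h$, with a constant that depends on the expected activity above the scale $h$ within one step. For compound Poisson processes one may take $h=0$.

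If $N$ is smooth, the effect of the resolution can be neglected, and we obtain one Donsker theorem for both regimes, without any moment assumption. We also prove a converse. For instance, suppose that there is a Brownian component ($\beta=2$) or that the small jumps are of stable type with index $\beta<2$. Then a Donsker theorem that is robust to small perturbations of $\nu$ exists if and only if
\begin{equation}\label{eq:range}
\Delta\, T^{\beta/(2s)}=o(\log T).
\end{equation}

Throughout, $X$ is a real L\'evy process with $X_0=0$ and triplet $(b,\sigma^2,\nu)$. Its generator at the origin is
\[
Af=bf'(0)+\frac{\sigma^2}2f''(0)+\int\big(f(x)-f(0)-xf'(0)\ind_{\{|x|\le1\}}\big)\nu(dx).
\]
We write $\psi(u)=A(e^{iu\,\cdot})$. The law $P$ of $X_\Delta$ has distribution function $F$ and characteristic function $\varphi=e^{\Delta\psi}$, and $P_n$ is the empirical law of the $n$ increments. In contrast to \cite{HofVet15}, drift and volatility are thus constant.

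Section \ref{sec:cond} defines the estimator and lists the conditions for the limit theorem. The results and the plan of their proofs are in Section \ref{sec:main}. The proofs themselves form the Appendix, Section \ref{sec:app}.

\section{The estimator and the assumptions on the process}\label{sec:cond}

For a finite signed measure $\lambda$ we write $\|\lambda\|$ for its total variation, $\F\lambda(u)=\int e^{iux}\lambda(dx)$ and $\|\lambda\|_\Kol=\sup_t|\lambda((-\infty,t])|$. Furthermore, $\exp(\lambda)=\sum_{j\ge0}\lambda^{*j}/j!$ and $(\lambda\star g)(x)=\int g(x+y)\lambda(dy)$, so that $(\lambda_1*\lambda_2)(g)=\lambda_1(\lambda_2\star g)$. Integrable functions are identified with measures. With $V(g)$ denoting the pointwise total variation of a function $g$, set for $k\in\mathbb N$
\[
\|g\|_{(k)}=\|g\|_\infty+\frac{V(g)}k,\qquad |\lambda|_k=\sup_{\|g\|_{(k)}\le1}|\lambda(g)|,\qquad |\lambda|_*=\sup_{k\ge1}\frac{|\lambda|_k}{\sqrt k}.
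\]
These norms are invariant under affine changes of the variable, and $|\cdot|_1$ is within a factor $2$ of the Kolmogorov norm $\|\cdot\|_\Kol$. We shall often use
\begin{equation}\label{eq:module}
\|g_1g_2\|_{(k)}\le\|g_1\|_{(k)}\|g_2\|_{(k)},\quad \|\lambda\star g\|_{(k)}\le\|\lambda\|\,\|g\|_{(k)},\quad |\lambda_1*\lambda_2|_k\le\|\lambda_1\|\,|\lambda_2|_k .
\end{equation}

The activity of $X$ at resolution $h>0$ is measured, as in \cite{Pru81} but without a drift term, by
\[
\Psi(h)=\frac{\sigma^2}{h^2}+\int\Big(1\wedge\frac{x^2}{h^2}\Big)\nu(dx),\qquad \Psi(0)=\lim_{h\downarrow0}\Psi(h).
\]
This function is non-increasing, and $\Psi(h/a)\le a^2\Psi(h)$ for $a\ge1$. It is finite at every $h>0$. It is finite at $0$ precisely for compound Poisson processes with drift, and then $\Psi(0)=\nu(\R)$.

Fix a real, even Schwartz function $K$ with $\F K=1$ on $[-1,1]$ and $\F K=0$ outside $[-2,2]$. Put $K_h=h^{-1}K(\cdot/h)$ and $K_0=\delta_0$. For $h>0$ let $K_h*A$ and $D_h$ be the finite signed measures with Fourier transforms
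\[
\F K(hu)\,\psi(u)\qquad\text{and}\qquad \F K(hu)/\varphi(u).
\]
They exist by Lemma \ref{lem:rep}. If $\Psi(0)<\infty$, we let $K_0*A=\nu-\nu(\R)\delta_0$ and $\F D_0=1/\varphi$. With $f_t=\ind_{(-\infty,t]}$ for $t<0$ and $f_t=\ind_{(t,\infty)}$ for $t>0$, the L\'evy distribution function at resolution $h$ is
\[
N_h(t)=(K_h*A)(f_t),\qquad t\ne0 .
\]
In particular $N_0=N$.

The estimator depends on $h\ge0$ and on a bound $M\ge0$. Among all triplets with $\Delta\Psi(h)\le M$, choose one whose increment law $\tilde P$ minimizes $|\tilde P-P_n|_*$ up to an error $n^{-1/2}$. Objects belonging to this pilot triplet carry a tilde. One Newton step for the equation $\varphi=e^{\Delta\psi}$ then gives
\begin{equation}\label{eq:est}
\hat A=K_h*\tilde A+\Delta^{-1}\tilde D_h*(P_n-\tilde P),\qquad \hat N(t)=\hat A(f_t).
\end{equation}
Our bounds hold for every choice of the pilot. Probabilities are outer probabilities where necessary, and weak convergence is understood as in \cite{VanWel96}.

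The strong approximation needs no assumption besides $\Delta\Psi(h)\le M$. For the limit theorem we let $\Delta=\Delta_n$, $T=T_n$ and $h=h_n$ depend on $n$. The $C^s$-norm of a function is the sum of the sup-norms of its derivatives of order less than $s$ and of the H\"older constant, with exponent $s+1-\lceil s\rceil$, of the last of them. Finally, $\kappa=1/(4C_0)$ with the universal constant $C_0$ of Theorem \ref{thm:KMT}.

\begin{condition}\label{cond}
Let $s\ge1$ and $q\ge1$.
\begin{enumerate}
\item[(a)] \textit{The L\'evy measure.} There is an $L$ such that, for all $\zeta\in(0,1]$, the $C^s$-norm of $N$ on $(-\infty,-\zeta]$ and on $[\zeta,\infty)$ is at most $L\zeta^{-q}$.
\item[(b)] \textit{The observation scheme.} $\Delta_n\to\Delta_\infty\in[0,\infty)$, $T_n\to\infty$ and $\log n=o(T_n^{1/4})$.
\item[(c)] \textit{The resolution.} $0<h_n=o(T_n^{-1/(2s)})$, and for some $\eps\in(0,1/2)$ and all large $n$
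\[
|\varphi(u)|\ge\eps(1+|u|)^{\eps-1/2}\ \text{ for }|u|\le2/h_n,\qquad \Delta_n\Psi(h_n)\le\kappa\log T_n .
\]
\end{enumerate}
\end{condition}

We call a sequence of triplets $(b_n,\sigma^2,\nu_n)$ \emph{admissible} if $b_n\to b$, $\|\nu_n-\nu\|\to0$, and all $\nu_n$ satisfy (a) with a common $L$. The distribution function of $\nu_n$ is denoted by $N^{(n)}$. The constant sequence is admissible under (a).

\begin{remark}\label{rem:cond}
For $s=1$, part (a) asks for a L\'evy density that is bounded away from the origin and grows at most polynomially there. It does not restrict the tails. The logarithmic requirement in (b) is also made by \cite{Nic16}.

The essential part of (c) is the bound on $\varphi$. Indeed, $1-\sin x/x\ge(1\wedge x^2)/7$ gives
\begin{equation}\label{eq:avg}
\Delta\Psi(r)\le7r\int_0^{1/r}\log\frac1{|\varphi(u)|}\,du ,\qquad r>0.
\end{equation}
If $s\ge4/\kappa$, the bound on $\varphi$ therefore implies the bound on $\Psi$, once $h_n$ is replaced by $h_n\vee T_n^{-1/s}$. \qed
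\end{remark}

\section{Gaussian approximation of the estimated L\'evy distribution function}\label{sec:main}

Given a standard Brownian bridge $B$, define
\begin{equation}\label{eq:G}
Z_h(t)=\Delta^{-1/2}\int B(F(t-y))\,D_h(dy),\qquad \G_h(t)=-\sgn(t)Z_h(t).
\end{equation}
The process $\G_h$ is centered Gaussian with covariance
\[
\Sigma_h(t,t')=\Delta^{-1}\Cov\big((D_h\star f_t)(X_\Delta),(D_h\star f_{t'})(X_\Delta)\big).
\]
Our main result is the following.

\begin{theorem}\label{thm:KMT}
There is a constant $C_0$, depending only on the kernel $K$, with the following property. Let $\Delta>0$, $h\ge0$, $M\ge0$, $x\ge1$ and $n\ge xe^{C_0(1+M)}$. For every L\'evy process with $\Delta\Psi(h)\le M$ there is a Brownian bridge $B$, on an extension of the probability space, such that
\[
\Prob\Big(\sup_{t\ne0}\big|\sqrt T\big(\hat N(t)-N_h(t)\big)-\G_h(t)\big|>e^{C_0(1+M)}\,\frac{x\log n}{\sqrt T}\Big)\le3e^{-x}.
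\]
\end{theorem}

\begin{remark}
For $h=0$ there is no bias. With $\Delta$ fixed and $M=\kappa\log n$ we get $\sqrt T(\hat N-N)\weak\G_0$ in $\ell^\infty(\R\setminus\{0\})$ for \emph{every} compound Poisson process with unknown intensity and drift. The approximation is uniform over all jump distributions, be they discrete, singular or arbitrarily heavy-tailed. This removes all assumptions on $\nu$ from the limit theorem for $N$ in \cite{Coc18}. \qed
\end{remark}

For general processes $N$ may be unbounded at the origin, so we use the weight $w(t)=1\wedge|t|^p$.

\begin{theorem}\label{thm:donsker}
Suppose that Condition \ref{cond} holds, and take $M=1+\kappa\log T_n$ in \eqref{eq:est}. There is a $p_0=p_0(s,q,\eps)$ such that, for $p\ge p_0$ and along every admissible sequence,
\[
\sqrt{T_n}\;w\,\big(\hat N-N^{(n)}\big)\weak w\,\G\qquad\text{in }\ell^\infty(\R\setminus\{0\}).
\]
The limit is tight and centered Gaussian. The covariance of $\G$ is $\int f_tf_{t'}\,d\nu$ if $\Delta_\infty=0$. If $\Delta_\infty>0$, it is $\lim_{h\to0}\Sigma_h(t,t')$, computed with $\Delta=\Delta_\infty$.
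\end{theorem}

The exponent $1/2$ and the frequency $T_n^{1/(2s)}$ in Condition \ref{cond}(c) belong to the problem and not to our estimator.

\begin{theorem}\label{thm:lower}
Suppose that Condition \ref{cond}(a) and (b) hold. Assume that there are $\eps>0$ and $U_n\to\infty$ with $U_n=O(T_n^{1/(2s)})$ and
\[
\sup_{U_n\le u\le2U_n}|\varphi(u)|\le U_n^{-1/2-\eps}.
\]
Then for each $t\ne0$ there are two admissible sequences, with distribution functions $N^{(n)}_{[0]}$ and $N^{(n)}_{[1]}$, such that the total variation distance between the laws of the two samples tends to zero, while
\[
\liminf_{n\to\infty}\sqrt{T_n}\,\big|N^{(n)}_{[1]}(t)-N^{(n)}_{[0]}(t)\big|>0 .
\]
The limit is infinite if $U_n=o(T_n^{1/(2s)})$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that Condition \ref{cond}(a) and (b) hold and that $|\mathrm{Re}\,\psi(u)|\asymp|u|^\beta$ as $|u|\to\infty$, for some $\beta\in(0,2]$.
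\begin{enumerate}
\item[(i)] If \eqref{eq:range} holds, then Theorem \ref{thm:donsker} applies with suitable $h_n$.
\item[(ii)] Otherwise there is no $t\ne0$ and no sequence of estimators $\check N$ for which $\sqrt{T_n}(\check N(t)-N^{(n)}(t))$ has the same weak limit along all admissible sequences.
\end{enumerate}
\end{corollary}

\begin{remark}
(1) For $\sigma>0$, condition \eqref{eq:range} allows $n\Delta^{1+s}=o(\log^sT)$. The logarithm arises from frequencies of order $\sqrt{\log n/\Delta}$, which \cite{JacRei14} used to estimate $\sigma^2$. Without a Brownian part the gain over the condition $n\Delta^{1+s}\to0$ of \cite{Nic16} is polynomial, since $n\Delta^{1+2s/\beta}\to0$ is enough.

(2) For gamma and variance gamma processes we have $|\varphi(u)|\asymp|u|^{-k\Delta}$ with some $k>0$, and (a) holds for every $s$. Theorem \ref{thm:donsker} applies if $k\Delta_\infty<1/2$, and Theorem \ref{thm:lower} if $k\Delta_\infty>1/2$. For fixed $\Delta$ this is the threshold of \cite{NicRei12}, and the limit covariance is theirs. \cite{Tra15} identified it as the information bound. For $\Delta_\infty=0$ the limit is the same as under continuous observation.

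(3) Let $\rho$ be continuous with $|\rho|\le Cw$ and $\int w^{-1}|d\rho|<\infty$. Integration by parts expresses $N_\rho(t)=\int_{-\infty}^t\rho\,d\nu$ as a bounded linear function of $wN$. For $\Delta_\infty=0$ the plug-in estimator of $N_\rho$ thus converges in $\ell^\infty(\R)$ to the process with covariance $\int_{-\infty}^{t\wedge t'}\rho^2d\nu$, which is the limit in \cite{HofVet15}.

(4) Some points remain open. The pilot is defined by an infinite-dimensional minimization, and we give no algorithm for it. We have not optimized $p_0$, so the weight $1\wedge x^2$ of \cite{Nic16} is not covered by Theorem \ref{thm:donsker}. For $\Delta_\infty>0$ and small $s$, the bound on $\Psi$ in Condition \ref{cond}(c) is an additional restriction. \qed
\end{remark}

We now describe the proofs. Spectral estimators take a continuous logarithm of the empirical characteristic function, or integrate its logarithmic derivative, and moment conditions are needed to control this operation. We replace it by a deterministic inequality, which is the core of the paper.

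\begin{proposition}\label{prop:stab}
There is a constant $C$, depending only on $K$, with the following property. Let $h\ge0$, and consider two triplets with $\Delta\Psi_1(h)\le M$, $\Delta\Psi_2(h)\le M$ and $|P_1-P_2|_1\le e^{-C(1+M)}$. Then $\mu=\Delta(K_h*A_1-K_h*A_2)$ satisfies
\[
\|\mu\|\le e^{C(1+M)}\qquad\text{and}\qquad|\mu|_k\le e^{C(1+M)}\,|P_1-P_2|_k\quad\text{for all }k\ge1 .
\]
If $h=0$, the two compound Poisson processes have the same drift.
\end{proposition}

The idea is simplest for compound Poisson laws, where $P_1=P_2*\exp(\mu)$. Let $\mu^+$ and $\mu^-$ be the restrictions of $\mu$ to $(0,\infty)$ and $(-\infty,0]$. If $P_1$ is close to $P_2$, then $\exp(\mu^+)$ is close to $\exp(-\mu^-)$. These measures live on opposite half-lines, so each is close to a point mass at zero. This is the Wiener--Hopf argument in the algebraic form of \cite{Bax60}. On a half-line we can solve the identity $x\exp(\mu^+)=(x\mu^+)*\exp(\mu^+)$, familiar from the recursion of \cite{Pan81}, for $\mu^+$. No moment is needed, since the resulting weight $y/(x+y)$ is bounded and monotone. For general processes the kernel blurs the two half-lines. The two factors then share an unknown short-range part, and we show that it is invertible and cancels.

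The Newton step leaves a remainder that is quadratic in the error of the pilot. The Kolmogorov norm is too weak to exploit this, and that is the reason for using $|\cdot|_*$. The next lemma is a borderline form of the inequality of \cite{You36}. The use of such variation norms for empirical processes goes back to \cite{Dud92}.

\begin{lemma}\label{lem:young}
If $|\lambda_1|_*\le r$ and $|\lambda_2|_*\le r$, then $\|\lambda_1*\lambda_2\|_\Kol\le Cr^2\log(e+\|\lambda_2\|/r)$ with a universal $C$.
\end{lemma}

\begin{lemma}\label{lem:emp}
For every law $P$ and all $x\ge1$ we have $\Prob(|P_n-P|_*>C\sqrt{x/n})\le e^{-x}$ with a universal $C$.
\end{lemma}

These three results give Theorem \ref{thm:KMT}. To pass to Theorem \ref{thm:donsker}, it remains to control the bias and a sequence of Gaussian processes. In the following three lemmas Condition \ref{cond} is in force, and $p\ge p_0$ for a sufficiently large $p_0(s,q,\eps)$. All objects refer to the $n$-th member of an admissible sequence, $n$ is large, and constants do not depend on $n$.

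\begin{lemma}\label{lem:bias}
$\sup_{t\ne0}w(t)|N_h(t)-N(t)|\le Ch^s$.
\end{lemma}

The next lemma shows that fine scales contribute little. It uses that deconvolution does not move the discontinuity of $f_t$, a property which \cite{NicRei12} call pseudo-locality. We obtain it by separating small from large jumps, without a Fourier decay condition on $\nu$.

\begin{lemma}\label{lem:block}
There is a $\delta>0$ such that $\E\sup_tw(t)|Z_{h_n}(t)-Z_\ell(t)|\le C\ell^\delta$ for $h_n\le\ell\le1$.
\end{lemma}

\begin{lemma}\label{lem:fixed}
For fixed $\ell\in(0,1]$, the processes $Z_\ell$ converge weakly in $C_0(\R)$ to a centered Gaussian process $Z_\ell^\infty$. If $\Delta_\infty>0$, this is the process \eqref{eq:G} for the limiting triplet and $\Delta=\Delta_\infty$. If $\Delta_\infty=0$, the covariance of $-\sgn(\cdot)Z^\infty_\ell$ at $t,t'\neq0$ tends to $\int f_tf_{t'}d\nu$ as $\ell\to0$.
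\end{lemma}

\section{Appendix}\label{sec:app}

The letter $C$ denotes constants that may change from line to line, and $\Xi$ denotes quantities of the form $e^{C(1+M)}$ with $C$ depending only on $K$. We start by showing that, on a bounded band of frequencies, every infinitely divisible law is a shifted exponential of a finite measure.

\begin{lemma}\label{lem:rep}
Let $h\ge0$ and $\Psi(h)<\infty$. There are $d\in\R$ and a finite signed measure $m$ with $m(\R)=0$ and $\|m\|\le C\Delta\Psi(h)$ such that
\[
\Delta\psi(u)=iud+\F m(u)\qquad\text{for }|u|\le1/h .
\]
For $h>0$ the measure $m$ has a density. If in addition $\nu$ is carried by $[-r,r]$ with $r\ge h$, then $\int(1+|y|/r)^j|m|(dy)\le C_j\Delta\Psi(h)$ for every $j$.
\end{lemma}

\begin{proof}
For $h=0$ take $m=\Delta(\nu-\nu(\R)\delta_0)$, and let $d/\Delta$ be the drift. For $h>0$ let $d/\Delta$ be the drift relative to the truncation function $x\ind_{\{|x|\le h\}}$, and put
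\[
m(y)=\frac{\Delta\sigma^2}2K_h''(y)+\Delta\int\big(K_h(y-x)-K_h(y)+xK_h'(y)\ind_{\{|x|\le h\}}\big)\nu(dx).
\]
Then $\F m(u)=\F K(hu)(\Delta\psi(u)-iud)$. By Taylor's formula the integrand has $L^1(dy)$-norm at most $C(1\wedge x^2/h^2)$. For $|x|\le r$ the same holds with the weight $(1+|y|/r)^j$ and a constant $C_j$.
\end{proof}

Set $R_h=\delta_{-d}*\exp(-m)$. Then $\|R_h\|\le e^{C\Delta\Psi(h)}$, and $\F R_h=1/\varphi$ for $|u|\le1/h$. Hence $D_h=K_h*R_{h/2}$. For $h>0$ we also have $\Delta K_h*A=m-dK_h'$.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:stab}.}
Let first $h>0$. Rescaling time and space, we may assume $\Delta=h=1$. Put $e_k=|P_1-P_2|_k$. Call a bounded continuous function \emph{band-limited} if its spectrum lies in $[-2,2]$. Two finite measures whose Fourier transforms agree on $[-3,3]$ give the same integral to every band-limited function.

\smallskip
\textit{Step 1: Factorization.} Apply Lemma \ref{lem:rep} to both triplets at resolution $1/32$, and set $m=m_1-m_2$ and $d=d_1-d_2$. Then $\|m\|\le CM$. Exchanging the indices if necessary, we may assume $d\ge0$. Let $m^+$ and $m^-$ be the restrictions of $m$ to $(0,\infty)$ and $(-\infty,0)$, and define
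\[
E^+=\delta_d*\exp(m^+),\qquad E^-=\exp(-m^-),\qquad \eta=K_{1/16}*(E^+-E^-).
\]
The measure $E^+$ is carried by $[d,\infty)$ and $E^-$ by $(-\infty,0]$. All three measures have total variation at most $\Xi$. On $[-32,32]$ we have $\F E^+-\F E^-=\F E^-\cdot(\varphi_1-\varphi_2)/\varphi_2$. Therefore $\eta=K_{1/16}*E^-*R*(P_1-P_2)$, where $R$ is the measure $R_{1/32}$ of the second triplet.

Let $a^+=\ind_{(0,\infty)}\eta$ and $a^-=-\ind_{(-\infty,0]}\eta$, so that $a^+-a^-=\eta$. By \eqref{eq:module},
\begin{equation}\label{eq:small}
|\eta|_k+|a^+|_k+|a^-|_k\le\Xi e_k .
\end{equation}
The Fourier transform of $E^+-E^--\eta$ vanishes on $[-16,16]$. Hence
\[
W:=K_{1/8}*(E^+-a^+)=K_{1/8}*(E^--a^-).
\]
Using the first representation for $x\le0$ and the second for $x\ge0$, we get $|W(x)|\le\Xi(1+|x|)^{-4}$. Thus $\F W$ and its first two derivatives are bounded by $\Xi$. Moreover,
\begin{equation}\label{eq:W}
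\F E^\pm=\F W+\F a^\pm\qquad\text{on }[-8,8].
\end{equation}

\textit{Step 2: The shift $d$ is bounded.} Suppose $d\ge1$. The function $g=K\star\ind_{(-\infty,d/2]}$ is band-limited, with $\|g\|_{(1)}\le C$. It satisfies $|g-1|\le C/d$ on $(-\infty,0]$ and $|g|\le C/d$ on $[d,\infty)$. Since $\eta(g)=E^+(g)-E^-(g)$ and $E^-(\R)=e^{-m^-(\R)}\ge1/\Xi$, we obtain $1\le\Xi(e_1+1/d)$. If the constant in the assumption on $e_1$ is large enough, this gives $d\le\Xi$. In particular $\|\mu\|=\|K*m-dK'\|\le\Xi$.

\smallskip
\textit{Step 3: Inversion of $W$.} Let $\pi$ be a smooth probability density supported in $[-1,1]$. For $|u|\le6$ and $S\ge1$ put
\[
g(x)=\int e^{i(u+z/S)x}\pi(z)\,dz=e^{iux}\F\pi(x/S).
\]
Its real and imaginary parts have $\|\cdot\|_{(1)}$-norm at most $CS$. Multiply \eqref{eq:W} for $E^-$ by $e^{\F m^-}$, evaluate at $u+z/S$ and integrate against $\pi$. This gives
\[
1=\int\big(\F W\,e^{\F m^-}\big)(u+z/S)\,\pi(z)\,dz+\big(a^-*\exp(m^-)\big)(g).
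\]
Hence $1\le\Xi_0(|\F W(u)|+S^{-1}+Se_1)$ for some $\Xi_0$ of the form $\Xi$. Choose $S=4\Xi_0$. If $e_1\le(4\Xi_0)^{-2}$, as we may assume, then $|\F W|\ge1/(2\Xi_0)$ on $[-6,6]$.

Consequently $\F v=\F K_{1/3}/\F W$ defines a real function $v$. The transform $\F v$ is supported in $[-6,6]$, and it is bounded by $\Xi$ together with two derivatives. By the Cauchy--Schwarz inequality and Plancherel's formula,
\[
\int(1+|y|)|v(y)|\,dy\le\Xi,\qquad W*v=K_{1/3}.
\]

\textit{Step 4: The test function.} Let $\|g\|_{(k)}\le1$ and $f=K\star g$, so that $\mu(g)=m(f)+df'(0)$. The function
\[
f_1(x)=\frac{f(x)-f(0)}x=\int_0^1f'(\tau x)\,d\tau
\]
is band-limited. The functions $f$, $f'$ and $f''$ are bounded by $C$. Thus $|f_1|\le C$, and $|f_1'|\le C$ on $[-1,1]$, while $|f_1'(x)|\le|f'(x)|+C/x^2$ for $|x|>1$. It follows that $\|f_1\|_{(k)}\le C$.

Put $\phi=v\star f_1$ and $\Phi(x)=x\phi(x)$. Then
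\[
\Phi=v\star(f-f(0))-(yv)\star f_1 .
\]
So $\phi$ and $\Phi$ are band-limited, and
\begin{equation}\label{eq:phi}
\|\phi\|_{(k)}+\|\Phi\|_{(k)}\le\Xi,\qquad W\star\phi=f_1 .
\end{equation}

\textit{Step 5: Cancellation of $W$.} By symmetry of the convolution powers, $x\exp(m^+)=(xm^+)*\exp(m^+)$, and likewise for $-m^-$. Therefore
\[
E^+(\Phi)=d\,E^+(\phi)+\int y\,(E^+\star\phi)(y)\,m^+(dy),\qquad E^-(\Phi)=-\int y\,(E^-\star\phi)(y)\,m^-(dy).
\]
The double integrals converge absolutely, because $|y\phi(x+y)|\le\|\Phi\|_\infty$ if $x$ and $y$ have the same sign. By \eqref{eq:W} we may replace $E^\pm$ by $W+a^\pm$ in every term. Now subtract the two equations. The terms $W(\Phi)$ cancel. By \eqref{eq:phi} and $m(\R)=0$, the other terms containing $W$ add up to
\[
df_1(0)+\int yf_1(y)\,m(dy)=df'(0)+m(f)=\mu(g).
\]
We arrive at
\[
\mu(g)=\eta(\Phi)-d\,a^+(\phi)-\sum_\pm\int\Big(\int\frac y{x+y}\,\Phi(x+y)\,a^\pm(dx)\Big)m^\pm(dy).
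\]
For $y>0$ the function $x\mapsto\ind_{\{x>0\}}\,y/(x+y)$ has $\|\cdot\|_{(k)}$-norm at most $3$. The same is true of $x\mapsto\ind_{\{x\le0\}}\,y/(x+y)$ for $y<0$. So each inner integral is bounded by $3\|\Phi\|_{(k)}|\eta|_k$. From \eqref{eq:small}, \eqref{eq:phi} and Step 2 we conclude that $|\mu(g)|\le\Xi e_k$.

\smallskip
\textit{Step 6: The case $h=0$.} Here $\|\mu\|\le4M$. Since $\Psi_j(\ell)\le\Psi_j(0)$, the result just proved applies at every resolution $\ell>0$. With $d/\Delta$ denoting the difference of the drifts, it gives $|K_\ell*\mu-dK_\ell'|_k\le\Xi e_k$. As $|K_\ell'|_1=|K'|_1/\ell$, this forces $d=0$. Letting $\ell\to0$ we get $|\mu(g)|\le\Xi e_k\|g\|_{(k)}$ for continuous $g$.

A general $g$ of bounded variation is the pointwise limit of its piecewise linear interpolants along finite sets that increase to a dense set containing its discontinuities. Interpolation does not increase $\|\cdot\|_{(k)}$, so dominated convergence finishes the proof. \qed

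\medskip
\noindent\textbf{Proof of Lemma \ref{lem:young}.}
Let $H(t)=\lambda_1((-\infty,t])$, so that $\|H\|_\infty\le2r$. By affine invariance it suffices to bound $\lambda_2(H)$. For $\tau>0$ define $t_0=-\infty$ and
\[
t_i=\inf\{t>t_{i-1}:|H(t)-H(t_{i-1})|>\tau\}.
\]
Only finitely many $t_i$ are finite, say $t_1,\dots,t_I$. Let $H_\tau$ be equal to $H(t_i)$ on $[t_i,t_{i+1})$, with $H(t_0)=0$. Then $\|H-H_\tau\|_\infty\le\tau$, and each step of $H_\tau$ has size at least $\tau$.

If $I\ge1$, then $V(H_\tau)=\lambda_1(g)$ for a function $g=\sum_i\pm\ind_{(t_{i-1},t_i]}$ with $\|g\|_{(I)}\le3$. Hence $I\tau\le V(H_\tau)\le3r\sqrt I$, and so $V(H_\tau)\le9r^2/\tau$.

Take $\tau_j=2^{1-j}r$ and note that $H_{\tau_0}=0$. The difference $H_{\tau_j}-H_{\tau_{j-1}}$ has sup-norm at most $Cr2^{-j}$ and variation at most $Cr2^j$. Its $\|\cdot\|_{(4^j)}$-norm is thus at most $Cr2^{-j}$. Since $|\lambda_2|_{4^j}\le r2^j$, its $\lambda_2$-integral is bounded by $Cr^2$. This gives
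\[
|\lambda_2(H)|\le CJr^2+2^{1-J}r\|\lambda_2\|\qquad\text{for all }J\ge1 .
\]
Choose $J=\lceil\log_2(e+\|\lambda_2\|/r)\rceil$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:emp}.}
Monotone functions with values in $[0,1]$ have $L^2(P)$-bracketing entropy at most $C/z$ at radius $z$, uniformly in $P$ \citep[Theorem 2.7.5]{VanWel96}. By the Jordan decomposition, the class $\{\|g\|_{(k)}\le1\}$ has bracketing entropy at most $Ck/z$, and its envelope is $1$. The expected supremum of the empirical process is bounded by a multiple of the bracketing integral \citep[Theorem 2.14.2]{VanWel96}. Hence
\[
\sqrt n\,\E|P_n-P|_k\le C\int_0^1\sqrt{1+Ck/z}\,dz\le C\sqrt k .
\]
Changing one observation changes $|P_n-P|_k$ by at most $2/n$. The bounded differences inequality shows that $|P_n-P|_k$ exceeds its mean by $2\sqrt{kx/n}$ with probability at most $e^{-2kx}$. Finally, $\sum_{k\ge1}e^{-2kx}\le e^{-x}$. \qed

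\medskip
\noindent\textbf{Proof of Theorem \ref{thm:KMT}.}
The Koml\'os--Major--Tusn\'ady theorem, in the version of \cite{BreMas89} and combined with the quantile transformation, provides a Brownian bridge $B$ such that
\begin{equation}\label{eq:KMT}
\sup_y\big|\sqrt n(P_n-P)((-\infty,y])-B(F(y))\big|\le\frac{12\log n+6x}{\sqrt n}
\end{equation}
with probability at least $1-2e^{-x}$. By Lemma \ref{lem:emp}, we have $|P_n-P|_*\le r:=C\sqrt{x/n}$ with probability at least $1-e^{-x}$, where we take $C\ge1$. We work on the intersection of these two events.

The true triplet competes in the definition of the pilot, so $|\tilde P-P|_*\le3r$. If $C_0$ is large enough, the assumption on $n$ allows us to apply Proposition \ref{prop:stab} at resolution $h/2$, with $4M$ in place of $M$. Thus $\mu=\Delta(K_{h/2}*\tilde A-K_{h/2}*A)$ satisfies
\[
\|\mu\|\le\Xi,\qquad|\mu|_*\le\Xi r,\qquad \tilde\varphi=\varphi\,e^{\F\mu}\ \text{ for }|u|\le2/h .
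\]
For $h=0$ the last identity uses the equality of the drifts.

Write $z=\F\mu(u)$ and $\xi=\F(P_n-P)(u)/\varphi(u)$. The Fourier transform of $\Delta(\hat A-K_h*A)$ is $\F K(hu)$ times
\[
z+e^{-z}(1+\xi)-1=\xi-z\xi\int_0^1e^{-\tau z}d\tau+z^2\int_0^1(1-\tau)e^{-\tau z}d\tau .
\]
Apply Lemma \ref{lem:rep} to both triplets at resolution $h/2$. It shows that $\F K(hu)e^{-\tau z}$ is the transform of $Q_\tau=K_h*\delta_{\tau(d-\tilde d)}*\exp(\tau(m-\tilde m))$, and $\|Q_\tau\|\le\Xi$. Therefore
\begin{multline*}
\Delta(\hat A-K_h*A)=D_h*(P_n-P)-\int_0^1Q_\tau*R_{h/2}*\mu*(P_n-P)\,d\tau\\
+\int_0^1(1-\tau)\,Q_\tau*\mu*\mu\,d\tau .
\end{multline*}
By Lemma \ref{lem:young}, the two integrals have Kolmogorov norm at most $\Xi r^2\log(e+\Xi/r)\le\Xi x\log n/n$. They have total mass zero, so the same bound holds for their values at $f_t$. Multiplying by $\sqrt T/\Delta$ we get
\[
\sup_{t\ne0}\Big|\sqrt T\big(\hat N(t)-N_h(t)\big)-\Delta^{-1/2}\big(D_h*\sqrt n(P_n-P)\big)(f_t)\Big|\le\Xi\,\frac{x\log n}{\sqrt T}.
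\]
By \eqref{eq:KMT} and \eqref{eq:G}, the linear term differs from $\G_h(t)$ by at most $\|D_h\|(12\log n+6x)/\sqrt T$. Since $\|D_h\|\le\Xi$, the proof is complete. \qed

\medskip
We turn to the limit theorem. Along an admissible sequence, $\mathrm{Re}\,\psi$ and $\Psi$ differ from their limits by at most $2\|\nu_n-\nu\|$. For large $n$, the bound on $\varphi$ in Condition \ref{cond}(c) thus holds for the $n$-th triplet with $\eps/2$ in place of $\eps$, and $\Delta_n\Psi(h_n)\le M$. We rename $\eps/2$ as $\eps$ and drop the index $n$ where possible.

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:bias}.}
By symmetry let $t>0$, and put $\zeta=1\wedge t$ and $f=K_h\star f_t$. Fix a smooth function that vanishes on $[-1/2,1/2]$ and equals $1$ outside $[-3/4,3/4]$, and let $\chi$ be its dilation by $\zeta$. Then
\[
N_h(t)=Af=A((1-\chi)f)+\int\chi f\,d\nu .
\]
For $|x|\le3\zeta/4$ and $j\le2$, the rapid decay of $K$ gives $|f^{(j)}(x)|\le Ch^{-j}(h/\zeta)^{s+j}$. So the first term is bounded by $Ch^s\zeta^{-s-2}$.

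The second term equals $(K_h*H)(t)$, where $H(y)=\int_{(y,\infty)}\chi\,d\nu$. We have $H(t)=N(t)$, and the $C^s$-norm of $H$ on $\R$ is at most $C\zeta^{-q-s-1}$. As $K$ integrates to one and all its higher moments vanish, $|K_h*H-H|\le Ch^s\zeta^{-q-s-1}$. The claim follows for $p\ge q+s+2$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:block}.}
By summation over dyadic scales it suffices to prove the bound $C\ell^\delta$ for $Z=Z_\ell-Z_{\ell'}$, where $h_n\le\ell\le\ell'\le2\ell\wedge1$. Put
\[
\omega=(K_\ell-K_{\ell'})\star\ind_{(-\infty,0]},\qquad\gamma=R_{\ell/2}\star\omega .
\]
Then $Z$ is a smooth centered Gaussian process with variance $v(t)=\Delta^{-1}\Var\gamma(X_\Delta-t)$. The spectrum of $\omega$ lies in $[-2/\ell,2/\ell]$, and $|\omega(x)|+\ell|\omega'(x)|\le C_j(1+|x|/\ell)^{-j}$ for all $j$. Plancherel's formula, Condition \ref{cond}(c) and \eqref{eq:avg} yield
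\begin{equation}\label{eq:L2}
\|\gamma\|_{L^2}^2\le C\ell\cdot\ell^{2\eps-1}=C\ell^{2\eps},\qquad\Delta\Psi(r)\le c_1\log(e/r)\quad\text{for }h_n/2\le r\le1 ,
\end{equation}
where $c_1\ge1$ depends only on $\eps$.

\smallskip
\textit{Step 1: Separation of the jumps.} Let $c_2=4c_1+2q$ and $r=\ell^{\eps/c_2}\ge\ell$. Let $\nu^r$ be the restriction of $\nu$ to $\{|x|>r\}$, and let $\Lambda=\Delta\nu^r(\R)$. The density and the mass of $\nu^r$ are bounded by $Cr^{-q}$, and $e^\Lambda\le Cr^{-c_1}$.

A deterministic shift of $X_\Delta$ does not change $\gamma(X_\Delta-t)$. So we may assume $X_\Delta=Y+J$ with independent summands, where $J$ is compound Poisson with L\'evy measure $\Delta\nu^r$, and $Y$ is centered and collects the Brownian part and the jumps of size at most $r$.

Let $R^Y$ be the measure $R_{\ell/2}$ belonging to $Y$, and put $\gamma_0=R^Y\star\omega$. Then
\[
\gamma=e^\Lambda\exp(-\Delta\nu^r)\star\gamma_0=:e^\Lambda\gamma_0+\gamma_1 .
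\]
The characteristic function of $Y$ dominates $\varphi$ in modulus, so $\|\gamma_0\|_{L^2}\le\|\gamma\|_{L^2}$. The measure $\exp(-\Delta\nu^r)-\delta_0$ has a density of $L^2$-norm at most $e^\Lambda\Delta\|\nu^r\|_{L^2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:g1}
\|\gamma_1\|_\infty\le C\Delta r^{-2c_1-q}\ell^\eps .
\end{equation}

\textit{Step 2: $\gamma_0$ and $Y$ are localized.} Write $R^Y=\delta_{-d}*\exp(-m)$. Then $|d|\le r\Delta\Psi(\ell/2)\le Cr\log(e/\ell)$. Let $\|\cdot\|_{j}$ denote the total variation with weight $(1+|y|/r)^j$. By Lemma \ref{lem:rep} and \eqref{eq:L2}, $\|m\|_j\le C_j\log(e/\ell)$. Bounding a sum of $i$ terms by $i$ times the largest one gives $\|m^{*i}\|_j\le i^{j+1}\|m\|^{i-1}\|m\|_j$. Hence
\[
\|R^Y\|_j\le C_j\log^{j+1}(e/\ell)\,e^{2\|m\|}.
\]
Since $\|m\|\le Cc_1\log(e/\ell)$, there is a $c_3=c_3(\eps)$, \emph{not depending on $j$}, such that
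\begin{equation}\label{eq:g0}
|\gamma_0(x)|+|\gamma_0'(x)|\le C_j\,\ell^{-c_3}(1+|x|/r)^{-j}\qquad\text{for all }j .
\end{equation}
The variance $\E Y^2$ is bounded both by $C\Delta$ and by $c_1r^2\log(e/r)$. For $i\ge2$, the $i$-th cumulant of $Y$ is at most $r^{i-2}\E Y^2$ in modulus. Expanding moments in cumulants, we obtain for even $j$
\begin{equation}\label{eq:Y}
\E Y^{j+2}\le C_j\Delta r^j\log^j(e/r)\le C_j\Delta r^{j/2}.
\end{equation}

\textit{Step 3: The variance.} Let $t\ne0$, $\zeta=1\wedge|t|$ and $z=e^\Lambda\gamma_0(-t)$. We use $\Delta v(t)\le\E(\gamma(X_\Delta-t)-z)^2$ and split the expectation.

The event that $J$ contains at least one jump has probability at most $C\Delta r^{-q}$. Restricted to this event, the law of $X_\Delta$ has a density bounded by $C\Delta r^{-q}$. Its contribution is therefore at most $C\Delta r^{-q}(\|\gamma\|_{L^2}^2+z^2)$.

On the complement $X_\Delta=Y$, and the contribution is at most
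\[
2\|\gamma_1\|_\infty^2+2e^{2\Lambda}\,\E\big(\gamma_0(Y-t)-\gamma_0(-t)\big)^2 .
\]
Distinguishing between $|Y|\le\zeta/2$ and $|Y|>\zeta/2$, we get from \eqref{eq:g0}
\[
|\gamma_0(Y-t)-\gamma_0(-t)|\le C_j\,\ell^{-c_3}|Y|\big\{(r/\zeta)^j+(|Y|/\zeta)^{j/2}\big\}.
\]
Combining \eqref{eq:L2}--\eqref{eq:Y} gives
\[
v(t)\le C_j\,r^{-c_2}\big\{\ell^{2\eps}+\ell^{-2c_3}r^{j/2}\zeta^{-2j}\big\}.
\]
Here $r^{-c_2}=\ell^{-\eps}$. Fix an even $j$ with $j\eps/(2c_2)\ge2c_3+2\eps$. For $p\ge j$ it follows that
\begin{equation}\label{eq:var}
\sup_tw(t)^2v(t)\le C\ell^\eps .
\end{equation}

\textit{Step 4: The supremum.} As $1-|\varphi(u)|^2\le C\Delta(1+u^2)$, Plancherel's formula gives
\[
\int v(t)\,dt=\frac1{2\pi\Delta}\int|\F\gamma|^2(1-|\varphi|^2)\,du\le C\ell^{-2}.
\]
In the same way $\int\E Z'(t)^2dt\le C\ell^{-4}$. The process $S=wZ$ is locally absolutely continuous, with $S(0)=0$ and $\int\E S'(t)^2dt\le C\ell^{-4}$. For an integer $i\ge3$ we have $\sup|S|^i\le i\int|S|^{i-1}|S'|$. By the Cauchy--Schwarz inequality, the formula for Gaussian moments and \eqref{eq:var},
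\[
\E\sup_t|S(t)|^i\le C\big(\ell^{\eps(i-2)}\ell^{-2}\big)^{1/2}\ell^{-2}.
\]
This is at most $C\ell$ once $i\ge2+8/\eps$. The claim follows with $\delta=1/i$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:fixed}.}
For fixed $\ell$, the numbers $d$ and the measures $m$ of Lemma \ref{lem:rep} at resolution $\ell/2$ converge as $n\to\infty$, the latter in total variation. Hence the density of $D_\ell$ and each of its derivatives converge, both in $L^1$ and uniformly. With $\Gamma=D_\ell\star\ind_{(-\infty,0]}$, the covariance of $Z_\ell$ is
\[
\Delta^{-1}\Cov\big(\Gamma(X_\Delta-t),\Gamma(X_\Delta-t')\big).
\]
If $\Delta_\infty>0$, it converges because the laws $P$ converge weakly.

If $\Delta_\infty=0$, then $D_\ell\to K_\ell$. By Dynkin's formula, $\Delta^{-1}(\E g_n(X_\Delta)-g_n(0))\to Ag$ whenever $g_n\to g$ in $C_b^3$. With $g_t=K_\ell\star\ind_{(-\infty,t]}$, the covariance therefore tends to
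\[
\sigma^2g_t'(0)g_{t'}'(0)+\int(g_t-g_t(0))(g_{t'}-g_{t'}(0))\,d\nu .
\]
Let $t\ne0$ and $\ell\to0$. Then $g_t'(0)\to0$, and $g_t-g_t(0)\to-\sgn(t)f_t$ almost everywhere with a bound $C(1\wedge|x|)$. Since $\nu$ has a density, the last assertion follows by dominated convergence.

It remains to prove tightness. Dynkin's formula, applied to a smooth function comparable to $1\wedge x^2/S^2$ with $S\ge1$, shows that the measures $\Pi_n(dx)=\Delta^{-1}(1\wedge x^2)P(dx)$ have bounded mass and are tight. For $t<t'$ put
\[
g(x)=\Gamma(x-t)-\Gamma(x-t')=\int_t^{t'}\Gamma'(x-y)\,dy .
\]
Then $|g(x)-g(0)|\le C(1\wedge|x|)$, and so
\[
\E(Z_\ell(t)-Z_\ell(t'))^2\le\Delta^{-1}\E(g(X_\Delta)-g(0))^2\le C\int_t^{t'}\tau_n(y)\,dy,
\]
where
\[
\tau_n(y)=\int\frac{|\Gamma'(x-y)-\Gamma'(-y)|}{1\wedge|x|}\,\Pi_n(dx).
\]
Since $\Gamma'$ and $\Gamma''$ converge uniformly and in $L^1$, the functions $\tau_n$ are uniformly bounded and have bounded integrals, and $\sup_n\int_{|y|>S}\tau_n\to0$ as $S\to\infty$.

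The intrinsic semimetrics of the processes $Z_\ell$ are thus equicontinuous on $[-\infty,\infty]$, and their covering numbers at radius $z$ are at most $1+C/z^2$. By Dudley's entropy bound \citep[Corollary 2.2.8]{VanWel96}, the expected modulus of continuity at intrinsic distance $\delta$ is at most $C\int_0^\delta\sqrt{\log(2+C/z^2)}\,dz$, uniformly in $n$. This proves tightness in $C_0(\R)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:donsker}.}
With $M=1+\kappa\log T_n$ we have $e^{C_0(1+M)}=e^{2C_0}T_n^{1/4}$. By Condition \ref{cond}(b), Theorem \ref{thm:KMT} applies for each fixed $x$ and all large $n$, and its error bound tends to zero. By Lemma \ref{lem:bias} the weighted bias is $O(h_n^s)=o(T_n^{-1/2})$. So it suffices to prove weak convergence of $wZ_{h_n}$ in $C_0(\R)$.

By Lemmas \ref{lem:block} and \ref{lem:fixed}, the bounded Lipschitz distance between the laws of $wZ_{h_n}$ and $wZ_\ell^\infty$ has upper limit at most $C\ell^\delta$ as $n\to\infty$. In particular, the laws of $wZ^\infty_\ell$ form a Cauchy family as $\ell\to0$. Since $C_0(\R)$ is a Polish space, they converge to a tight law, which is then also the limit of $wZ_{h_n}$. This law is centered Gaussian, and its covariance is the limit of the covariances. Lemma \ref{lem:fixed} identifies it after multiplication by $-\sgn(\cdot)$. \qed

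\medskip
\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
We perturb $\nu$ at high frequencies, following the method of \cite{NeuRei09}. By symmetry let $t>0$. Put $\omega(x)=(1+x^2)^{-2}$. Choose a real Schwartz function $\chi$ with $|\chi|\le\omega$ and $\int_0^\infty\chi\ne0$, whose Fourier transform is supported in $\{1\le|u|\le2\}$. With $U=U_n$ set
\[
a=U^{-s}\wedge\frac{\log U}{\sqrt T},\qquad\mu(x)=aU\chi(U(x-t)).
\]
For $\tau\in[0,1]$ add to $X$ an independent compound Poisson process with the non-negative L\'evy density
\[
\frac{\omega(x)}{\log U}+aU\omega(U(x-t))+\tau\mu(x).
\]
Its mass tends to zero. Its distribution function is bounded in $C^s$, because $aU^s\le1$. Hence $\tau=0$ and $\tau=1$ give admissible sequences. Their distribution functions differ at $t$ by $a\int_0^\infty\chi$, and $\sqrt Ta=\sqrt TU^{-s}\wedge\log U$. This proves the assertions on the separation.

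To bound the total variation distance we may delete the jumps of $X$ of size larger than one, since adding them back is a randomization. This changes $|\varphi|$ by a bounded factor. Let $P_{[\tau]}$, $\varphi_\tau$ and $\psi_\tau$ refer to the resulting processes. Their second moments at time one are uniformly bounded. Therefore $|\psi_\tau''|\le C$, and the Cauchy--Schwarz inequality gives $|\psi_\tau'|\le C(1+|\mathrm{Re}\,\psi_\tau|^{1/2})$. As $\Delta$ is bounded, we get for $j\le2$ and $U\le|u|\le2U$
\[
|\varphi_\tau^{(j)}(u)|\le C|\varphi_\tau(u)|\Big(1+\log\frac1{|\varphi_\tau(u)|}\Big)\le CU^{-1/2-\eps}\log U .
\]
Since $\mu(\R)=0$,
\[
\varphi_1-\varphi_0=\Delta\,\F\mu\int_0^1\varphi_\tau\,d\tau,\qquad\F\mu(u)=ae^{iut}\F\chi(u/U).
\]
By Plancherel's formula, $P_{[1]}-P_{[0]}$ has a density $g$ with
\[
\int\frac{g^2}\omega\le C\Delta^2a^2U^{-2\eps}\log^2U .
\]
Next consider the event that the component with L\'evy density $\omega/\log U$ jumps exactly once. The sum of the other components is tight, and $\omega(x-y)/\omega(x)$ is bounded below for bounded $y$. Hence $P_{[0]}(dx)\ge C^{-1}\Delta\,\omega(x)\,dx/\log U$. The chi-square divergence thus satisfies
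\[
n\,\chi^2(P_{[1]},P_{[0]})\le CTa^2U^{-2\eps}\log^3U\le CU^{-2\eps}\log^5U\to0 .
\]
So the total variation distance between the $n$-fold products tends to zero. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
(i) Under \eqref{eq:range} choose $h_n=o(T_n^{-1/(2s)})$ so close to $T_n^{-1/(2s)}$ that still $\Delta_nh_n^{-\beta}=o(\log T_n)$. By \eqref{eq:avg}, $\Delta_n\Psi(h_n)=o(\log T_n)$. The function $u^\beta/\log u$ is eventually increasing, and $\log T_n=O(\log(1/h_n))$. Hence, for large $n$,
\[
\Delta_n|\mathrm{Re}\,\psi(u)|\le C+\tfrac14\log(1+|u|)\qquad\text{for }|u|\le2/h_n .
\]
Thus Condition \ref{cond}(c) holds.

(ii) If \eqref{eq:range} fails, then $\Delta_nT_n^{\beta/(2s)}\ge c\log T_n$ along a subsequence, for some $c>0$. Take $U_n=ST_n^{1/(2s)}$ with a large constant $S$. Then $|\varphi(u)|\le1/U_n$ for $u\ge U_n$ and large $n$ in this subsequence, so Theorem \ref{thm:lower} applies along it.

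Suppose that $\sqrt{T_n}(\check N(t)-N^{(n)}(t))$ had the same weak limit along the two sequences of that theorem. The two samples are asymptotically equal in law, while the two centerings differ by an amount bounded away from zero. The limit law would then be invariant under a non-zero shift, or tightness would fail. Both are impossible. \qed

\end{document}
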